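# Local freeness of twisted WZW conformal blocks without factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takebe proved that the sheaves of conformal coinvariants and conformal blocks of the twisted WZW model remain locally free when the elliptic curve acquires a node. We give a short, self-contained proof that uses neither a factorisation theorem nor the orbifold model. A block on the nodal curve is itself an extreme weight vector for two commuting affine algebras, and its deformation can be written down inside the module it generates. The proof needs only one of the inserted modules to be integrable.

## 1. Introduction

### The theorem

Let $N\ge2$, $\mathfrak g=\mathfrak{sl}_N(\mathbb C)$, $(A|B)=\operatorname{tr}AB$ and $\varepsilon=e^{2\pi i/N}$. Let $\mathfrak h$ be the diagonal subalgebra. With indices modulo $N$, define automorphisms
$$\sigma(E_{ij})=\varepsilon^{j-i}E_{ij},\qquad b(E_{ij})=E_{i-1,j-1}.$$
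These are $\operatorname{Ad}\gamma$ and $\operatorname{Ad}\beta$ in [T2]. They commute and preserve the form. Moreover $\mathfrak g^\sigma=\mathfrak h$, and $1-b$ is invertible on $\mathfrak h$.

The family $\tilde{\mathcal E}\to\{|q|<1\}$ of [T2, §3] is glued from $N$ charts $x_ry_r=q$, $r\in\mathbb Z/N$, by $x_ry_{r+1}=1$. Put $u=x_0$. The fibre is $\mathbb C^\times/q^{N\mathbb Z}$ for $q\ne0$, and a cycle of $N$ projective lines for $q=0$. The group $(\mathbb Z/N)^2$ acts through the generators
$$(x,y)_r\mapsto(\varepsilon x,\varepsilon^{-1}y)_r,\qquad (x,y)_r\mapsto(x,y)_{r+1},$$
which act on $\mathfrak g$ by $\sigma$ and $b$ respectively.

Let $S$ parametrise $q$ together with $L\ge1$ distinct smooth points $Q_i$ of the quotient curve. Lifting $Q_i$ to a point $u=z_i\in\mathbb C^\times$ gives local coordinates $s=(q,z)$ on $S$. Write $\mathcal O=\mathcal O_S$. Let $\mathcal G$ be the sheaf on $S$ of equivariant $\mathfrak g$-valued meromorphic functions on the covering family, with poles only above the $Q_i$. For $q\neq0$, equivariance means
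$$F(\varepsilon u)=\sigma F(u),\qquad F(u)=bF(qu).\tag{1}$$
(Nothing below changes if $b$ is replaced by $b^{-1}$.)

Let $\hat{\mathfrak g}$ be the central extension of $\mathfrak g((t))$ with cocycle $\operatorname{Res}(dA|B)$. Fix an integer $k\ge0$. Let $M_i$ be a quotient of the level $k$ Weyl module induced from a finite-dimensional irreducible $\mathfrak g$-module $V_i$. It is *integrable* if every $E_{jl}t^n$ with $j\ne l$ acts locally nilpotently. Put $M=\bigotimes M_i$, and let $V\subset M$ be the image of $\bigotimes V_i$.

A function $F$ acts on $M$ by $\rho(F)=\sum_i\rho_i(F(z_i+t))$, where $\rho_i$ is the action on the $i$-th factor. The sheaves of coinvariants and of blocks are
$$\mathcal{CC}=(M\otimes\mathcal O)/\rho(\mathcal G)(M\otimes\mathcal O),\qquad \mathcal{CB}=\mathcal Hom_{\mathcal O}(\mathcal{CC},\mathcal O).$$

**Theorem.** *If at least one $M_i$ is integrable, then $\mathcal{CC}$ and $\mathcal{CB}$ are locally free of finite rank on all of $S$, including $q=0$.*

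The main theorem of [T2], Theorem 6.1, is the case where every $M_i$ is integrable. We number the points so that $M_1$ is integrable.

### Earlier proofs

Kuroki and Takebe [KT] treated $q\ne0$. Takebe's proof at $q=0$ proceeds as follows.

1. Introduce an orbifold model on the normalisation and prove a factorisation theorem with Verma modules [T1].
2. Construct connections on the trigonometric and orbifold sheaves, and deduce that they are locally free along the boundary.
3. Refine the factorisation to integrable modules.
4. Extend it by sewing to an isomorphism of completed sheaves, and descend by faithful flatness.

This is the strategy of Tsuchiya, Ueno and Yamada [TUY]. Its shortest form known to me is Looijenga's [L], adapted to twisted models by Damiolini [D] and Hong–Kumar [HK]. These proofs also rest on factorisation. The boundary theorem of [HK] assumes that the covering group stabilises a Borel subalgebra, which fails here.

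For vertex algebras, Gui [G] proves factorisation by decomposing a module of linear functionals into irreducibles. Damiolini, Gibney and Krashen [DGK] avoid the sum over irreducibles, but still compare with coinvariants on the normalisation, using mode transition algebras.

### What is new

We never form coinvariants on the normalisation. Locally, $\mathcal{CC}$ is the cokernel of a holomorphic matrix, and we show directly that its rank does not drop. At $q=0$ this requires only the extension of one block at a time to a formal series in $q$. Proposition 4 does this, and replaces all four steps above.

Thus the proof has no factorisation isomorphism, orbifold sheaves, boundary connections or flat descent. It also needs no propagation of vacua, complete reducibility or coherence theorem. One Poincaré series replaces the theta functions and the Riemann–Roch theorem.

The individual devices are known. The action on linear functionals is that of Kazhdan–Lusztig [KL], also used in [G]. The Sugawara argument, the $\mathfrak{sl}_2$ calculation and the sewing element come from [TUY] and appear in [KT, T2]. The extension we construct is a twisted trace in the sense of Etingof [E]. Averaging over the period lattice is classical; see [RF] for $r$-matrices. The contribution here is the direct route through these devices.

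### The two results we quote

Both are textbook results, and both are also used in Takebe's proof.

**(A) Sugawara operators** [K, §12.8]. Since $k\ne-N$, there are operators $T_n$ on $M_i$ with $[T_n,At^m]=-mAt^{m+n}$, and each vector is killed by $T_n$ for $n\gg0$. Hence, for a Laurent series $\ell=\sum\ell_nt^{n+1}$, the operator $T(\ell)=-\sum\ell_nT_n$ satisfies $[T(\ell),A(t)]=\ell A'(t)$.

**(B) Presentation of integrable modules** [K, Cor. 10.4]. Put $\mathfrak g_m=\ker(\sigma-\varepsilon^m)$ and $\mathfrak l=\bigoplus_{m\in\mathbb Z}\mathfrak g_mu^m$. Let $\hat{\mathfrak l}=\mathfrak l\oplus\mathbb CK$ have cocycle $\frac1N\operatorname{Res}_0(dx|y)$. This is the principal realisation of the affine algebra $A_{N-1}^{(1)}$ ([K, Ch. 8], [E, Lemma 1.1]), with Chevalley generators
$$e_j^+=E_{j,j+1}u,\qquad e_j^-=E_{j+1,j}u^{-1},\qquad h_j=E_{jj}-E_{j+1,j+1}+K/N .$$
For integers $\mu_j\ge0$, the module $H$ generated by a vector $v$ with relations
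$$e_j^+v=0,\qquad h_jv=\mu_jv,\qquad (e_j^-)^{\mu_j+1}v=0$$
is irreducible.

We grade $H=\bigoplus_{d\ge0}H_d$ so that $H_0=\mathbb Cv$ and $\mathfrak g_mu^m$ lowers degree by $m$. Each $H_d$ is finite-dimensional. The graded dual $H^\vee$ is irreducible of lowest weight $-\mu$. It therefore has the mirror presentation, with $e_j^+$ and $e_j^-$ exchanged and $h_jv^*=-\mu_jv^*$.

## 2. Reduction to the rank of a matrix

Work on a coordinate polydisc $U\subset S$. For a rational function $f(u)$ regular at $0$ and $\infty$, define
$$\mathsf Pf(u)=f(u)+\sum_{n\ge1}b^n\bigl(f(q^nu)-f(0)\bigr)+\sum_{n\ge1}b^{-n}\bigl(f(q^{-n}u)-f(\infty)\bigr).\tag{2}$$
In the chart $(x,y)=(u,q/u)$, the arguments are $q^nx$ and $1/(q^{n-1}y)$. On a compact set, all but finitely many terms are therefore holomorphic and $O(|q|^{n-1})$. So $\mathsf Pf$ is meromorphic on the chart and regular at the node, also when $f$ depends holomorphically on parameters. Shifting $n$ gives
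$$b\,\mathsf Pf(qu)=\mathsf Pf(u)+bf(0)-f(\infty).\tag{3}$$

Let $\mathfrak t_z$ be the Lie algebra of rational $\mathfrak g$-valued functions with poles only at the points $\varepsilon^jz_i$ and with
$$f(\varepsilon u)=\sigma f(u),\qquad f(\infty)=bf(0).$$

**Lemma 1.** *Any principal parts at $z_1,\dots,z_L$ are those of a unique $f\in\mathfrak t_z$. If they depend holomorphically on $s$, so does $f$, and $\mathsf Pf$ is the unique section of $\mathcal G$ with these principal parts.*

*Proof.* Let $P(u)$ be the sum of the principal parts, and put $g(u)=\sum_{j=0}^{N-1}\sigma^{-j}P(\varepsilon^ju)$. Then $g(\infty)=0$ and $g(0)\in\mathfrak h$, so $f=g+(1-b)^{-1}bg(0)$ is as required.

By (3), the functions $b^r\mathsf Pf$ on the charts $r\in\mathbb Z/N$ glue to a section of $\mathcal G$. Since the $Q_i$ are distinct, only the first term of (2) has a pole at $z_i$.

For uniqueness in either case, a function without poles is constant on each fibre. Its value is fixed by $\sigma$ and $b$, so it is zero. ∎

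Let $f_\alpha$ correspond to the principal parts $A(u-z_i)^{-m}$, where $m\ge1$ and $A$ runs through a basis of $\mathfrak g$. The sections $\mathsf Pf_\alpha$ generate $\mathcal G|_U$. Since $\mathsf Pf(u)=f(u)$ at $q=0$, the fibre of $\mathcal{CC}$ at $(0,z)$ is $M/\rho(\mathfrak t_z)M$.

Let $W\subset M\otimes\mathcal O(U)$ be the $\mathcal O(U)$-span of all $\rho(\mathsf Pf_\alpha)v$ with $v\in M$. Put
$$R=W\cap(V\otimes\mathcal O(U)),\qquad r(s)=\dim\{a(s):a\in R\}.$$

**Lemma 2.** *The inclusion of $V$ induces an isomorphism $(V\otimes\mathcal O)/\mathcal OR\cong\mathcal{CC}|_U$. If $r$ is constant, this sheaf is locally free.*

*Proof.* Filter $M$ by degree, with $V$ in degree $0$ and $At^{-m}$ of degree $m$. Regular series preserve this filtration. By Lemma 1, if $m\ge1$ and $v$ has degree at most $d$, then $\rho_i(At^{-m})v$ is congruent modulo $W$ to an element of degree at most $d$.

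By induction, there is an $\mathcal O(U)$-linear projection $p:M\otimes\mathcal O(U)\to V\otimes\mathcal O(U)$ with $v-p(v)\in W$ for all $v$. Then $p(W)=R$, so $p$ induces the inverse isomorphism.

If $r$ is constant, choose $r$ elements of $R$ that are independent at a given point. By Cramer's rule, all others are holomorphic combinations of these nearby. So $\mathcal OR$ is a subbundle. ∎

It remains to show that $r$ takes its maximal value at every point of $U$. We will use the scalar function
$$w(u)=\frac1{1-(u/z_1)^N},\qquad w(0)=1,\quad w(\infty)=0.$$

## 3. Smooth fibres

**Lemma 3.** *If $s=(q,z)\in U$ and $q\ne0$, then $r(s)=\max_Ur$.*

*Proof.* Let $\zeta$ be the series (2) for $f=w$, with $b$ replaced by $1$. Its poles lie above $Q_1$. It satisfies $\zeta(\varepsilon u)=\zeta(u)$ and, by (3), $\zeta(qu)=\zeta(u)+1$. Differentiating (1) shows that the vector fields
$$\partial_{z_1},\ \dots,\ \partial_{z_L},\qquad q\partial_q+\zeta\,u\partial_u$$
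preserve $\mathcal G$ near $s$.

Let $\tilde\xi$ be one of them, and let $\xi$ be its projection to $S$. In the coordinates $(q,z,t=u-z_i)$, write $\tilde\xi=\xi+\ell_i\partial_t$. Put $\nabla=\xi+\sum_iT(\ell_i)$, with $T(\ell_i)$ acting on $M_i$. By (A),
$$[\nabla,\rho(F)]=\rho(\tilde\xi F).$$
So $\nabla$ preserves $\mathcal O_sW$, and $p\nabla$ preserves $\mathcal O_sR$. On $V\otimes\mathcal O_s$ we have $p\nabla=\xi+A_\xi$ for a holomorphic matrix $A_\xi$.

Let $I\subset\mathcal O_s$ be the ideal generated by the coordinates of all $a_0\wedge\dots\wedge a_{r(s)}$ with $a_j\in\mathcal O_sR$. Its elements vanish at $s$. The Leibniz rule for $\xi+A_\xi$ gives $\xi I\subset I$. Since $q\ne0$, the fields $\xi$ form a frame, so all derivatives of elements of $I$ vanish at $s$. Hence $I=0$. By the identity theorem, $r\le r(s)$ throughout $U$. ∎

## 4. Extending a block from the nodal fibre

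Fix $(0,z)\in U$ and write $\mathfrak t=\mathfrak t_z$. Let $\mathfrak a\supset\mathfrak t$ be the Lie algebra of rational $\mathfrak g$-valued functions with $f(\varepsilon u)=\sigma f(u)$ and poles only at $0$, $\infty$ and the $\varepsilon^jz_i$. For $f\in\mathfrak a$ and $\psi$ in the full dual $M^*$, put $f\cdot\psi=-\psi\circ\rho(f)$.

The space of blocks at $(0,z)$ is
$$B=\{\phi\in M^*:\mathfrak t\cdot\phi=0\}.$$
It is dual to the fibre of $\mathcal{CC}$. By Lemma 2, restriction embeds it in $V^*$, and $\dim B=\dim V-r(0,z)$.

Suppose $f\in\mathfrak t$ has expansions $\sum_{m\ge0}A_mu^m$ at $0$ and $\sum_{m\ge0}A'_mu^{-m}$ at $\infty$. By (2), the Taylor series of $\mathsf Pf$ in $q$ is
$$\mathsf Pf=f+\sum_{m,n\ge1}q^{mn}\bigl(b^nA_mu^m+b^{-n}A'_mu^{-m}\bigr)\in\mathfrak a[[q]].\tag{4}$$

**Proposition 4.** *Every $\phi\in B$ is the constant term of a series $\Phi\in M^*[[q]]$ with $\mathsf Pf\cdot\Phi=0$ for all $f\in\mathfrak t$.*

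*Proof.* **Step 1. Two commuting actions of $\hat{\mathfrak l}$.** For $f,g\in\mathfrak a$, the form $(df|g)$ is invariant under $u\mapsto\varepsilon u$. Its residues therefore satisfy $N\sum_i\operatorname{Res}_{z_i}=-\operatorname{Res}_0-\operatorname{Res}_\infty$. This gives
$$f\cdot(g\cdot\psi)-g\cdot(f\cdot\psi)=[f,g]\cdot\psi+\tfrac kN(\operatorname{Res}_0+\operatorname{Res}_\infty)(df|g)\,\psi.\tag{5}$$

Let $\mathfrak a_n\subset\mathfrak a$ consist of the functions vanishing to order at least $n$ at both $0$ and $\infty$. Put
$$Z=\{\psi\in M^*:\mathfrak a_n\cdot\psi=0\text{ for some }n\ge1\}.$$
Then $B\subset Z$, because $\mathfrak a_1\subset\mathfrak t$. Also $\mathfrak a\cdot Z\subset Z$: if $\mathfrak a_n$ kills $\psi$ and $g$ has poles of order at most $m$ at $0$ and $\infty$, then $\mathfrak a_{n+m}$ kills $g\cdot\psi$ by (5).

The function $\chi_n=1-(1-w^n)^n$ is $1+O(u^n)$ at $0$ and $O(u^{-n})$ at $\infty$. So for $x\in\mathfrak l$ and $\psi\in Z$, the vectors
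$$\pi^+(x)\psi=(\chi_nx)\cdot\psi,\qquad \pi^-(x)\psi=((1-\chi_n)\,bx)\cdot\psi$$
are independent of $n$ for large $n$. Apply (5) to these functions, and use $\operatorname{Res}_\infty=-\operatorname{Res}_0$ for Laurent polynomials. It follows that $\pi^+$ and $\pi^-$ are commuting representations of $\hat{\mathfrak l}$ on $Z$, with $\pi^\pm(K)=\pm k$.

If $g\in\mathfrak a$ has expansions $\sum C_mu^m$ at $0$ and $\sum bD_mu^m$ at $\infty$, then
$$g\cdot\psi=\sum_m\bigl(\pi^+(C_mu^m)+\pi^-(D_mu^m)\bigr)\psi.\tag{6}$$
Indeed, only finitely many terms are nonzero, and a long enough partial sum is the action of a function congruent to $g$ modulo an $\mathfrak a_n$ that kills $\psi$.

**Step 2. Blocks are sums of extreme weight vectors.** For $\phi\in B$ we have
$$\pi^+(\mathfrak g_mu^m)\phi=\pi^-(\mathfrak g_{-m}u^{-m})\phi=0\quad(m>0),\qquad (\pi^+(h)+\pi^-(h))\phi=0\quad(h\in\mathfrak h),\tag{7}$$
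because the functions defining these operators lie in $\mathfrak t$.

The constant functions $h\in\mathfrak h$ preserve $B$. This follows from (5), since $[\mathfrak t,h]\subset\mathfrak a_1$ and $(df|h)$ is exact. They act diagonalisably, since $B$ embeds $\mathfrak h$-equivariantly in $V^*$. By (6) and (7),
$$h\cdot\phi=\pi^+((1-b^{-1})h)\phi .$$
As $1-b^{-1}$ is invertible on $\mathfrak h$, the space $B$ is spanned by weight vectors for $\pi^+(\mathfrak h)$. By linearity we may assume that $\phi\ne0$ and $\pi^\pm(h_j)\phi=\pm\mu_j\phi$ for some $\mu_j\in\mathbb C$.

**Step 3. Each $\mu_j$ is a nonnegative integer, and $\pi^\pm(e_j^\mp)^{\mu_j+1}\phi=0$.** Put $X=E_{j,j+1}$ and $g=we_j^+=Xuw(u)\in\mathfrak a$.

First, $\rho(g)$ is locally nilpotent on $M$. The operators $\rho_i(Xt^n)$ commute, and all but finitely many of those occurring in $\rho(g)$ kill a given vector. So it suffices that each of them be locally nilpotent. For $i=1$ this is integrability. For $i>1$ only $n\ge0$ occurs, and these operators are locally nilpotent on any Weyl module.

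Next put $\phi_n=\pi^+(e_j^-)^n\phi$, and compute $g\cdot\phi_n$ by (6). Since $g$ vanishes at $\infty$, its $\pi^-$-terms kill $\phi$, and hence $\phi_n$. At $0$, the function $g$ is $e_j^+$ plus multiples of $Xu^{1+lN}$ with $l\ge1$. These higher terms also kill $\phi_n$, by (7), because $(\operatorname{ad}e_j^-)^a(Xu^{1+lN})$ has positive degree in $u$ for $a\le2$ and is zero for $a\ge3$. The usual $\mathfrak{sl}_2$ formula now gives
$$g\cdot\phi_n=\pi^+(e_j^+)\phi_n=n(\mu_j+1-n)\,\phi_{n-1}.$$

Suppose this coefficient is nonzero for all $n>m$. Then $\phi_m$ is a multiple of $\phi_{m+a}\circ\rho(g)^a$ for every $a$, so $\phi_m=0$ by local nilpotence. If $\mu_j\notin\mathbb Z_{\ge0}$, we could take $m=0$, contradicting $\phi\ne0$. So $\mu_j\in\mathbb Z_{\ge0}$, and taking $m=\mu_j+1$ proves the claim for $\pi^+$.

For $\pi^-$, exchange the roles of $0$ and $\infty$. The same calculation applies to $g=(1-w)\,be_j^-$ and $\phi_n=\pi^-(e_j^+)^n\phi$, since $1-w=1/(1-(z_1/u)^N)$.

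**Step 4. The extension.** By Steps 2 and 3, $\phi$ satisfies the defining relations of $H$ under $\pi^+$ and those of $H^\vee$ under $\pi^-$. By (B), there is a map
$$J:H\otimes H^\vee\to Z,\qquad J(v\otimes v^*)=\phi,$$
intertwining both actions. View $H\otimes H^\vee$ as a space of finite-rank operators $Y$ on $H$. The two actions of $x$ are then $Y\mapsto xY$ and $Y\mapsto-Yx$. Let $\Pi_d$ be the projection onto $H_d$, with $\Pi_d=0$ for $d<0$, and set
$$\boxed{\ \Phi=\sum_{d\ge0}q^dJ(\Pi_d).\ }$$
Its constant term is $\phi$. For $x\in\mathfrak g_mu^m$ we have $x\Pi_d=\Pi_{d-m}x$. Hence, in $Z((q))$,
$$\bigl(\pi^+(x)+q^m\pi^-(x)\bigr)\Phi=0.\tag{8}$$

Now expand (4) at $u=0$, coefficientwise in $q$. The result is $\sum_{m\in\mathbb Z}C_mu^m$, where
$$C_0=A_0,\qquad C_m=\sum_{n\ge0}q^{mn}b^nA_m,\qquad C_{-m}=\sum_{n\ge1}q^{mn}b^{-n}A'_m\qquad(m>0).$$
Expanding at $\infty$ instead moves the term $n=0$ from the first sum to the second, and replaces $A_0$ by $A'_0=bA_0$. So the expansion at $\infty$ is $\sum_mq^m\,bC_mu^m$. By (6) and (8),
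$$\mathsf Pf\cdot\Phi=\sum_m\bigl(\pi^+(C_mu^m)+q^m\pi^-(C_mu^m)\bigr)\Phi=0,$$
where only finitely many $m$ contribute to each power of $q$. ∎

## 5. Proof of the theorem

Let $(0,z)\in U$. Extend a basis of $B$ by Proposition 4 to series $\Phi_1,\dots,\Phi_d$, where $d=\dim V-r(0,z)$. Their restrictions to $V$ are linearly independent over $\mathbb C((q))$, because their constant terms are independent.

Keep $z$ fixed and take Taylor series in $q$. Each $\Phi_j$ annihilates the series of every $\rho(\mathsf Pf_\alpha)v$, and hence of every element of $R$. The Taylor series of the elements of $R$ therefore span a subspace of $V((q))$ of dimension at most $\dim V-d=r(0,z)$.

All minors of size $r(0,z)+1$ formed from elements of $R$ thus have zero Taylor series, and so vanish on the $q$-disc. For $q\ne0$ in this disc, Lemma 3 gives
$$\max_Ur=r(q,z)\le r(0,z).$$
So $r$ is constant on $U$. By Lemma 2, $\mathcal{CC}$ is locally free of finite rank, and hence so is its dual $\mathcal{CB}$. ∎
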